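\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\mychar}{char}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmpl}[thm]{Example}

\begin{document}

\title{Kummer subspaces of division algebras of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

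\begin{abstract}
For a central division algebra $A$ of prime degree $p$ over an arbitrary field $F$, we prove that the inverses of the nonzero elements of any subspace of dimension $p+2$ span $A$. It follows that Kummer subspaces of $A$ have dimension at most $p+1$, as conjectured by Matzri. In characteristic not $p$, the bound is attained only by the spaces $Fx+F[x]y$ of a symbol presentation.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$ is a central division algebra of degree $n\ge 2$ over a field $F$, and $(-1)^i\rho_i(a)$ is the coefficient of $t^{n-i}$ in the reduced characteristic polynomial of $a\in A$. Except in Sections~\ref{sec:eig} and~\ref{sec:any}, the degree is a prime $p$. As in \cite{MRSV}, an $F$-subspace $V\subseteq A$ is \textbf{Kummer} if $\rho_1,\dots,\rho_{n-1}$ vanish on it. When $n=p\ne\mychar F$, this says that $v^p\in F$ and $v\notin F$ for every nonzero $v\in V$. In characteristic $p$ the scalars are allowed as well. By Albert's criterion \cite[Chapter~XI]{Al}, $A$ is cyclic exactly when it has a noncentral element whose $p$-th power is central. Our subject is how large a linear space of such elements can be.

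The basic example comes from a symbol presentation. Suppose that $\zeta\in F$ is a primitive $p$-th root of unity, and that $x,y\in A^\times$ satisfy $xy=\zeta yx$. Then
\begin{equation}\label{standard}
Fx+F[x]y
\end{equation}
is a Kummer space of dimension $p+1$, since $(cx+ky)^p=(cx)^p+(ky)^p\in F$ for $c\in F$ and $k\in F[x]$. We call such a space \textbf{standard}. Matzri \cite{Ma} used these spaces to bound the symbol length over $C_r$-fields, and conjectured that $n+1$ is the largest dimension of a Kummer space in a division algebra of degree $n$.

The conjecture is classical for $p=2$ and is known for $p=3$ \cite{Ra,MV1,MV2}. For $p\ge5$ it has been proved only for monomial subspaces, and hence for the generic symbol algebra \cite{CGMRV,CC,Ch}. There a valuation reduces the question to one about zero-sum sequences in $(\Z/p\Z)^2$. An arbitrary division algebra carries no such valuation, and the only general bound known to us is the quadratic one given by the trace form, cf.~\cite{Ch}. In another direction, Matzri, Rowen, Saltman and Vishne \cite{MRSV} used the $K$-$K$-bimodule structure of $A$ to show that if $K$ is a maximal separable subfield and $Ka\neq 0$ is Kummer, then $K/F$ is cyclic and $a$ normalizes $K$.

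We prove the conjecture for every division algebra of prime degree, over every field (Theorem~\ref{bound}). Only one of the $p-1$ defining equations is needed, namely $\rho_{p-1}=0$. The underlying fact, Theorem~\ref{inverses}, concerns arbitrary subspaces: \emph{if $\dim V\ge p+2$, then the inverses of the nonzero elements of $V$ span $A$.} The number $p+2$ is sharp for every $A$, whether cyclic or not.

We also determine the extreme case. \emph{If $\mychar F\ne p$, then every Kummer space of dimension $p+1$ is standard} (Theorem~\ref{main}). In particular, such a space forces $F$ to contain the $p$-th roots of unity, and for odd $p$ it determines a cyclic maximal subfield. This gives the exact maximal dimension of a Kummer space in every cyclic division algebra of prime degree (Corollary~\ref{exact}).

The main idea is to replace leading monomials by the action of $V$ on a generic line $\ell$, that is, on the generic point of the Severi--Brauer variety of $A$. If $\dim V\ge p+2$, then a whole pencil of matrices from $V$ annihilates $\ell$. The condition $\rho_{p-1}=0$ forces the rank to drop at some member of the pencil, of degree less than $p$. This contradicts the incompressibility of the Severi--Brauer variety. (Kummer spaces were related to this variety in \cite{Ma2}.)

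When $\dim V=p+1$, a congruence one dimension higher shows that the elements of $V$ which preserve $\ell$ are simultaneously triangular. A matrix computation then produces infinitely many conjugations preserving $V$. Hence $V$ is normalized by a maximal subfield $K$ and contains a $K$-$K$-bimodule of dimension $p$, which brings us to the situation studied in \cite{MRSV}.

We do not classify the spaces of dimension $p+1$ in characteristic $p$, and we do not decide whether algebras of prime degree $p\ge7$ are cyclic. In composite degree we prove only the weaker bound $2n-1$, in characteristic zero (Theorem~\ref{any}).

\section{A congruence on the Severi--Brauer variety}

A bar denotes extension of scalars to an algebraic closure $\bar F$, and we write $\bar A=\End(E)$. The reduced trace is denoted $\tr$. The field $F$ is infinite, so a polynomial identity on a subspace of $A$ survives any extension of scalars. Since the degree is prime, $A$ remains a division algebra over extensions of degree prime to $p$, and it splits over any field where it acquires a zero divisor.

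Let $X$ be the Severi--Brauer variety of $A$, whose points are the right ideals of dimension $p$. Thus $\bar X=\PP(E)$, the line $\ell\subseteq E$ corresponding to the ideal $\ell\otimes E^*$.

Let $Y$ be a projective $F$-scheme of dimension $d$, with morphisms $\varphi_1,\dots,\varphi_r\colon Y\to X$, and put $\cL_i=\bar\varphi_i^{\,*}\cO(1)$. Recall \cite[Chapter~I]{Kl} that
$$\chi(a_1,\dots,a_r)=\chi\big(\bar Y,\ \cL_1^{a_1}\otimes\cdots\otimes\cL_r^{a_r}\big)$$
is a polynomial of degree at most $d$. Its part of degree $d$ is $(\sum a_i\cL_i)^d/d!$, where products denote intersection numbers.

\begin{lem}\label{div}
If $a_1+\cdots+a_r$ is prime to $p$, then $p$ divides $\chi(a_1,\dots,a_r)$.
\end{lem}

\begin{proof}
The tautological sheaf $\cI$ of right ideals on $X$ is a sheaf of right $A$-modules, with $\bar\cI=\cO(-1)\otimes E^*$. Let $\mathcal G$ be the tensor product over $i$ of $|a_i|$ copies of $\varphi_i^*\cI^\vee$ or of $\varphi_i^*\cI$, according to the sign of $a_i$. It is a sheaf of left modules over a central simple algebra $B$ of class $(\sum a_i)[A]$, and $\bar{\mathcal G}$ is a sum of $\deg B$ copies of $\bigotimes\cL_i^{a_i}$. So $H^q(Y,\mathcal G)$ is a $B$-module of dimension $\deg B\cdot h^q(\bar Y,\bigotimes\cL_i^{a_i})$. The dimension of a $B$-module is divisible by $\deg B\cdot\ind B$, and $\ind B=p$.
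\end{proof}

\begin{lem}\label{poly}
Let $c\in\Z$, and let $P(a,b)$ be an integer-valued polynomial of degree at most $p-1$ such that $p\mid P(a,b)$ whenever $p\nmid a+b+c$. Then the coefficients of $P$ are $p$-integral, and those of $a^{p-1}$ and $b^{p-1}$ are congruent modulo $p$.
\end{lem}

\begin{proof}
$P$ is an integral combination of the products $\binom ai\binom bj$ with $i+j<p$, so it is $p$-integral. For $k=1,\dots,p-1$, its reduction vanishes at the $p$ points of the line $a+b+c=k$ in $\mathbb F_p^2$. Having degree less than $p$, the reduction is divisible by $a+b+c-k$. It is therefore a constant multiple of $\prod_k(a+b+c-k)$, whose leading form is $(a+b)^{p-1}$.
\end{proof}

\begin{prop}\label{cong}
The following congruences hold modulo $p$.
\begin{enumerate}
\item[(a)] If $\dim Y=p-1$, then $\cL_1^{p-1}\equiv\cL_2^{p-1}$.
\item[(b)] If $\dim Y=p$, then $(\cL_3-\cL_2)\cL_1^{p-1}\equiv(\cL_3-\cL_2)\cL_2^{p-1}$.
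\end{enumerate}
\end{prop}

\begin{proof}
For (a), apply Lemmas~\ref{div} and~\ref{poly} to $\chi(a,b)$, with $c=0$. For (b), apply them with $c=1$ to $\chi(a,b,1)-\chi(a,b+1,0)$. This polynomial has degree at most $p-1$, and its part of degree $p-1$ is $(\cL_3-\cL_2)(a\cL_1+b\cL_2)^{p-1}/(p-1)!$.
\end{proof}

\begin{rem}
When $Y$ is integral of dimension $p-1$, the number $\cL_i^{p-1}$ is the degree of $\varphi_i$, taken to be $0$ if $\varphi_i$ is not dominant. So (a) is the known incompressibility of $X$, due to Karpenko \cite{Ka}. It also follows from Rost's degree formula \cite{Me}. We gave the argument above because it yields (b) as well.
\end{rem}

\section{Spanning $A$ by inverses}

\subsection{The annihilator of a generic line}

Over the function field $F(X)$, the algebra $A$ becomes the endomorphism ring of a $p$-dimensional space, and the generic point of $X$ is a line $\ell$ in that space. For a subspace $V\subseteq A$, put
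$$\Ann(V)=\{v\in V\otimes F(X)\,:\,v\ell=0\}.$$
Clearly $\dim\Ann(V)\ge\dim V-p$. Consider the closed $F$-subset
$$Z=\{(v,m)\in\PP(V)\times X\,:\,vm=0,\ \operatorname{rank}v\le p-2\}.$$
The generic fiber of $Z\to X$ consists of the points of $\PP(\Ann(V))$ of rank at most $p-2$.

\begin{prop}\label{degree}
If the generic fiber of $Z\to X$ is finite, then each of its points has degree divisible by $p$ over $F(X)$.
\end{prop}

\begin{proof}
Let $z$ be such a point, and let $v$ be its image in the scheme $\PP(V)$, with residue field $F(v)$. Then $v$ is represented by a zero divisor of $A\otimes F(v)$, so this algebra splits. The fiber of $Z$ over $v$ is the projective space $\PP(\ker v)$ over $F(v)$, and has dimension at least $1$.

The generic point $z'$ of this projective space specializes to $z$. Hence $z'$ also lies over the generic point of $X$, and by hypothesis $F(z')$ is algebraic over $F(X)$. It follows that
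$$\operatorname{trdeg}_F F(v)<\operatorname{trdeg}_F F(z')=p-1.$$

Let $Y$ be the closure of $z$, a variety of dimension $p-1$. The projection $\varphi_1\colon Y\to X$ has degree $[F(z):F(X)]$. Since $F(v)\subseteq F(z)$ splits $A$, we may choose a point of $X$ over $F(v)$. It defines a rational map $\varphi_2\colon Y\dashrightarrow X$, which is not dominant by the above inequality. Replace $Y$ by the closure of the graph of $\varphi_2$, and apply Proposition~\ref{cong}(a).
\end{proof}

\begin{cor}\label{rank}
If $\dim\Ann(V)$ is $1$ or $2$, then every nonzero element of $\Ann(V)$ has rank $p-1$, and this remains true over the algebraic closure of $F(X)$.
\end{cor}

\begin{proof}
In dimension $1$, the space $\PP(\Ann(V))$ is a single rational point. By Proposition~\ref{degree} it is not in $Z$.

In dimension $2$, take an $F$-linear form on $V$ which does not vanish on $\Ann(V)$. Its kernel $V'$ has $\dim\Ann(V')=1$, so some element of $\Ann(V)$ has rank $p-1$. Thus some minor of size $p-1$ is a nonzero binary form of degree $p-1$ on $\Ann(V)$. The generic fiber of $Z$ is contained in the zero set of this form, so it is finite and its points have degree less than $p$. By Proposition~\ref{degree} it is empty.
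\end{proof}

\subsection{Pencils of constant rank}

We write $\adj(v)$ for the adjugate of $v$. It is a polynomial function of degree $p-1$ on $A$, equal to $\Nrd(v)v^{-1}$ when $v$ is invertible. The next lemma is a special case of Kronecker's classification of pencils.

\begin{lem}\label{pencil}
Over an algebraically closed field, let $W$ be a two-dimensional space of $p\times p$ matrices annihilating a line $\ell$, and suppose that every nonzero element of $W$ has rank $p-1$. If $a$ is an invertible matrix, then $\tr(a\adj(w))\ne0$ for some $w\in W$.
\end{lem}

\begin{proof}
Write $E$ for the space of columns, and let $e$ span $\ell$. Then $\adj(w)=e\otimes h(w)$, where $h(w)\in E^*$ is homogeneous of degree $p-1$ in $w$. For $w\ne0$, the functional $h(w)$ is nonzero and its kernel is the image of $w$. So on $\PP(W)=\PP^1$ we have an exact sequence
$$0\longrightarrow (E/\ell)\otimes\cO(-1)\xrightarrow{\ w\ }E\otimes\cO\xrightarrow{\ h\ }\cO(p-1)\longrightarrow0.$$
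Since $\cO(-1)$ has no sections, $h$ embeds $E$ into $H^0(\cO(p-1))$. In particular $\tr(a\adj(w))=h(w)(ae)$ is a nonzero binary form.
\end{proof}

\begin{thm}\label{inverses}
Let $A$ be a central division algebra of prime degree $p$ over any field, and let $V\subseteq A$ be a subspace. If the inverses of the nonzero elements of $V$ do not span $A$, then $\dim\Ann(V)\le1$, and consequently $\dim V\le p+1$.
\end{thm}

\begin{proof}
The trace form of $A$ is nondegenerate, so there is $a\in A^\times$ with $\tr(av^{-1})=0$ for all nonzero $v\in V$. Thus $\tr(a\adj(v))=0$ is an identity on $V$, and it holds over every extension of $F$.

Suppose that $\dim\Ann(V)\ge2$. Passing to a hyperplane of $V$ lowers this dimension by at most $1$, so we may assume that it equals $2$. By Corollary~\ref{rank}, Lemma~\ref{pencil} applies to $\Ann(V)$ over the algebraic closure of $F(X)$, and it contradicts the identity.
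\end{proof}

Since $\rho_{p-1}(v)=\Nrd(v)\tr(v^{-1})$ for $v\neq0$, we have shown:

\begin{thm}\label{bound}
In a central division algebra of prime degree $p$ over any field, a subspace on which $\rho_{p-1}$ vanishes has dimension at most $p+1$. In particular, every Kummer space has dimension at most $p+1$.
\end{thm}

\begin{exmpl}
Theorem~\ref{inverses} is sharp for every $A$. Let $K=F[k]$ be a maximal subfield, take $v\notin K$, and put $a=[k,v]\ne0$. For $w=k'+cv$ with $k'\in K$ and $c\in F^\times$, we have
$$c\tr(aw^{-1})=\tr([k,w]w^{-1})=0.$$
Also $\tr(aK)=0$. (Compare the inverse-trace argument of Haile \cite{Ha}.) So the inverses of the nonzero elements of $K+Fv$, a space of dimension $p+1$, do not span $A$.

The degree must be prime. In a cyclic division algebra $\bigoplus Ky^i$ of degree $4$, the subspace $Ky+Ky^3$ has dimension $8$ and contains the inverses of its nonzero elements.
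\end{exmpl}

\section{Eigenvalues in a Kummer space}\label{sec:eig}

In this section the degree $n$ is arbitrary and $V$ is a Kummer space. Thus $v\in\bar V$ has characteristic polynomial $t^n-f(v)$, where $f=\pm\Nrd|_V$. The form $f$ has no nontrivial zero over $F$.

\begin{lem}\label{first}
For $z,u\in\bar V$ we have $\tr(z^ku)=0$ for $0\le k\le n-2$.
\end{lem}

\begin{proof}
The coefficient of $\epsilon$ in $\det(t-z-\epsilon u)=t^n-f(z+\epsilon u)$ does not involve $t$. This coefficient is $-\tr(\adj(t-z)u)$, and $\adj(t-z)=\sum_{k=0}^{n-1}t^{n-1-k}z^k$.
\end{proof}

Now assume that $\mychar F\nmid n$, and let $\zeta\in\bar F$ be a primitive $n$-th root of unity. Take $x\in\bar V$ with $f(x)=1$. There is a basis $e_j$ of $E$, indexed by $\Z/n\Z$, such that $xe_j=\zeta^je_j$. Let $\pi_j(x)$ be the corresponding projections, and write $ue_j=\sum_iu_{ij}e_i$ for $u\in\bar A$. Let $U\subseteq\bar V$ be the subspace of matrices with zero diagonal.

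\begin{lem}\label{second}
\begin{enumerate}
\item[(a)] $\tr(\pi_j(x)u)=\zeta^j\tr(\pi_0(x)u)$ for all $u\in\bar V$. Hence $\bar V=\bar Fx\oplus U$.
\item[(b)] There is a quadratic form $Q$ on $U$ such that, for all $u\in U$ and all $k$,
\begin{equation}\label{quad}
\sum_{l\ne k}\frac{u_{kl}u_{lk}}{\zeta^k-\zeta^l}=\zeta^kQ(u).
\end{equation}
Moreover, $f(x+\epsilon u)\equiv1+nQ(u)\epsilon^2\pmod{\epsilon^3}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\pi_j(x)=\frac1n\sum_{k=0}^{n-1}\zeta^{-jk}x^k$, so Lemma~\ref{first} gives
$$\tr(\pi_j(x)u)=\tfrac1n\zeta^j\tr(x^{n-1}u).$$
This proves (a), and shows that the diagonal of $u$ is $u_{00}x$.

Over $\bar F[[\epsilon]]$, the eigenvalues of $x+\epsilon u$ are $\zeta^k\lambda$, where $\lambda^n=f(x+\epsilon u)$ and $\lambda\equiv1\pmod\epsilon$. On the other hand, for $u\in U$, expanding the determinant shows that the eigenvalue congruent to $\zeta^k$ is
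$$\zeta^k+\epsilon^2\sum_{l\ne k}\frac{u_{kl}u_{lk}}{\zeta^k-\zeta^l}\pmod{\epsilon^3}.$$
Take $Q(u)$ to be the coefficient of $\epsilon^2$ in $\lambda$.
\end{proof}

\section{Kummer spaces of dimension $p+1$}

In this section $p$ is odd, $\mychar F\ne p$, and $V$ is a Kummer space of dimension $p+1$. We first determine $\bar V$. For this purpose we may assume that $F$ is perfect and contains a primitive $p$-th root of unity $\zeta$, since this is achieved by extensions of degree prime to $p$. We return to the original field in the proof of Theorem~\ref{main}.

\subsection{The degrees of the eigenvectors}

Let $M$ be the affine hypersurface $f=1$ in $V$. It is smooth of dimension $p$. It is also geometrically irreducible. Otherwise $t^p-f$ would be reducible over $\bar F$, so $f$ would be the $p$-th power of a linear form. As $\mychar F\ne p$, that form would be proportional to a form defined over $F$, and $f$ would have a nontrivial zero over $F$.

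By a \textbf{general} $x\in\bar M$ we mean a point of a dense open subset stable under multiplication by $\zeta$. We shall shrink this subset finitely many times. Let $\varphi_j\colon M\to X$ be the $F$-morphism sending $x$ to its eigenline for the eigenvalue $\zeta^j$.

By Theorem~\ref{inverses} and Corollary~\ref{rank}, $\Ann(V)$ is spanned by a single element, of rank $p-1$. So for all $\ell$ in a dense open subset of $\PP(E)$, we have $\bar V\ell=E$, and the annihilator of $\ell$ in $\bar V$ is spanned by an element $w$ of rank $p-1$. This element is nilpotent, because $\bar V$ is Kummer. The fiber of $\varphi_0$ over $\ell$ is defined by the linear equations saying that $x$ acts as the identity on $\ell$. It is therefore a reduced affine line $\{x+sw:s\in\bar F\}$. In particular $\varphi_0$ is dominant, and all this applies to $\ell=\varphi_0(x)$ for general $x$.

For general $x$, let $r_j(s)$ be an eigenvector of $x+sw$ for the eigenvalue $\zeta^j$, whose entries are polynomials in $s$ with no common factor. Let $d_j$ be its degree. The vector $r_j(s)$ is proportional to a column of $\adj(\zeta^j-x-sw)$, so $0\le d_j\le p-1$. Also $d_0=0$.

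\begin{lem}\label{degrees}
After replacing $\zeta$ by a suitable power, $d_j=j$ for $0\le j\le p-1$.
\end{lem}

\begin{proof}
An element of $M$ is determined by its eigenlines, and $(\varphi_j)_j$ embeds $M$ in $X^p$. Let $Y$ be its closure, and let $\cL_j$ be the pullback of $\cO(1)$ from the $j$-th factor. The general fiber of the $0$-th projection of $\bar Y$ is the closure of the line $\{x+sw\}$, so $d_j=\cL_0^{p-1}\cL_j$.

Multiplication by $\zeta$ preserves $M$ and permutes the $\varphi_j$ cyclically, so $d_j=\cL_i^{p-1}\cL_{i+j}$ for every $i$. Proposition~\ref{cong}(b), applied to $\varphi_0,\varphi_j,\varphi_{j+1}$, now gives $d_{j+1}-d_j\equiv d_1-d_0$. Hence
$$d_j\equiv jd_1\pmod p.$$
If $d_1=0$, then all the $r_j$ are constant, so $w$ annihilates a basis of $E$, which is absurd. Thus $d_k=1$ for some $k$, and we replace $\zeta$ by $\zeta^k$.
\end{proof}

\subsection{Triangular elements}

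Fix this $\zeta$ and a general $x$, and use the notation of Section~\ref{sec:eig}. By the \textbf{$i$-th order} of the basis we mean $e_i,e_{i+1},\dots,e_{i+p-1}$. A statement proved for general $x$ in the $0$-th order holds in the $i$-th order too, as we see by applying it to $\zeta^{-i}x$.

\begin{prop}\label{triang}
For each $i$ there is $w^{(i)}\in U$ which is strictly upper triangular in the $i$-th order, and whose superdiagonal entries and upper right corner entry in that order are nonzero. The $w^{(i)}$ form a basis of $U$.
\end{prop}

\begin{proof}
We show that $w^{(0)}=w$ has the required properties. Put $E_j=\ker w^j$, which has dimension $j$ for $j\le p$. We claim that $E_j$ is spanned by $e_0,\dots,e_{j-1}$. This is clear for $j=1$. Assume it for $E_1,\dots,E_j$, where $j<p$, so that these spaces are stable under $x$. By Lemma~\ref{degrees} we may write $r_j(s)=\sum_{k=0}^jr_{jk}s^k$, and then
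$$wr_{jj}=0,\qquad wr_{j,k-1}=(\zeta^j-x)r_{jk}\quad(1\le k\le j).$$
Descending induction on $k$ gives $r_{jk}\in E_{j-k+1}$. Since $r_{j0}$ is a nonzero multiple of $e_j$, we get $e_j\in E_{j+1}$, which proves the claim. Thus $w$ is strictly upper triangular, and $w_{j,j+1}\ne0$ for $0\le j\le p-2$ because $w$ has rank $p-1$.

Now $x+sw$ is triangular. Solving for its right and left eigenvectors, we find that $\pi_j(x+sw)=r_j\otimes h_j$, where, after normalizing $r_j$,
\begin{equation}\label{eigvec}
r_j=\sum_{b\le j}\alpha_{jb}(s)\,e_b,\qquad h_j=\sum_{a\ge j}\beta_{ja}(s)\,e_a^*,\qquad\alpha_{jj}=\beta_{jj}=1.
\end{equation}
Here the indices run from $0$ to $p-1$. The polynomials $\alpha_{jb}$ and $\beta_{ja}$ have degrees $j-b$ and $a-j$, and their leading coefficients are respectively
\begin{equation}\label{lead}
\prod_{i=b}^{j-1}\frac{w_{i,i+1}}{\zeta^j-\zeta^i},\qquad\prod_{i=j+1}^{a}\frac{w_{i-1,i}}{\zeta^j-\zeta^i}.
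\end{equation}

The corner entry of $w$ in the eigenbasis of $x+sw$ is $h_0(wr_{p-1})$. By \eqref{lead} and the identity $\prod_{m=1}^{p-1}(1-\zeta^m)=p$, its coefficient of $s^{p-2}$ is $\prod_{i=0}^{p-2}w_{i,i+1}$ times
$$\sum_{a=0}^{p-2}\ \prod_{i=1}^a\frac1{1-\zeta^i}\prod_{i=a+1}^{p-2}\frac1{\zeta^{-1}-\zeta^i}
=\frac1p\sum_{a=0}^{p-2}\zeta^{-a-2}(1-\zeta^{a+1})=-\zeta^{-1}.$$
So the corner entry is nonzero for all but finitely many $s$. Its nonvanishing is an open condition on $x$, and therefore holds for general $x$.

Finally, the $(j,j-1)$ entry of $w^{(i)}$ is the corner entry when $i=j$, and it lies below the diagonal when $i\ne j$. Hence the $w^{(i)}$ are linearly independent, and $\dim U=p$.
\end{proof}

\begin{lem}\label{hess}
Suppose that $u\in U$ and that $ue_i$ is a nonzero multiple of $e_{i+1}$. Then, in the $i$-th order, all subdiagonal entries of $u$ are nonzero, and all entries below the subdiagonal are zero.
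\end{lem}

\begin{proof}
We may take $i=0$. By \eqref{eigvec},
$$T_j(s):=\tr(\pi_j(x+sw)u)=\sum_{b\le j\le a}\beta_{ja}\,u_{ab}\,\alpha_{jb}.$$
Lemma~\ref{second}(a), applied to $x+sw$, gives $T_j=\zeta^jT_0$. Also $T_0=\beta_{01}u_{10}$ has degree $1$.

Let $k\ge1$ be the largest value of $a-b$ with $u_{ab}\ne0$, and let $j$ be the least index with $u_{j+k,j}\ne0$. The term $(a,b)$ of $T_j$ has degree at most $a-b$, and the only nonzero term of degree $k$ is $(j+k,j)$. So $T_j$ has degree $k$, and $k=1$.

Put $m_j=w_{j,j+1}u_{j+1,j}/(\zeta^j-\zeta^{j+1})$ for $0\le j\le p-2$, and $m_{-1}=0$. The coefficient of $s$ in $T_j$ is $m_j-m_{j-1}$, which therefore equals $\zeta^jm_0$. Hence $m_j=(1+\zeta+\cdots+\zeta^j)m_0\ne0$ for $0\le j\le p-2$.
\end{proof}

\subsection{A second generator}

\begin{prop}\label{shift}
After rescaling the basis, there is $y\in\bar V$ with $ye_j=e_{j+1}$ for all $j\in\Z/p\Z$. In particular $xy=\zeta yx$.
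\end{prop}

\begin{proof}
Since $\bar Ve_0=E$, there is $y\in\bar V$ with $ye_0=e_1$. Then $y_{00}=0$, so $y\in U$. Subtracting a multiple of $w^{(0)}$, we arrange that $y_{01}=0$.

By Lemma~\ref{hess}, the only products $y_{kl}y_{lk}$ that can be nonzero are those with $\{k,l\}=\{j,j+1\}$, where $0\le j\le p-2$. Put $q_j=y_{j,j+1}y_{j+1,j}/(\zeta^j-\zeta^{j+1})$ and $q_{-1}=0$. Then \eqref{quad} reads $q_j-q_{j-1}=\zeta^jQ(y)$. As $q_0=0$, we get $Q(y)=0$, and all the $q_j$ vanish. The subdiagonal entries of $y$ are nonzero, so
$$y_{j,j+1}=0\qquad(0\le j\le p-2).$$

We show by induction that $ye_j$ is a nonzero multiple of $e_{j+1}$, for $0\le j\le p-1$. Assume this for the indices less than $j$, where $j\ge1$. Then Lemma~\ref{hess} applies in the orders $0,\dots,j-1$. The $0$-th order gives $y_{ij}=0$ for $j+2\le i\le p-1$, and $y_{j+1,j}\ne0$ if $j\le p-2$. We already know that $y_{jj}=y_{j-1,j}=0$.

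It remains to consider $0\le i\le j-2$. In the $(i+1)$-st order, row $i$ is the last row, so its only nonzero entry is the subdiagonal one, in column $i-1$ modulo $p$. This is column $j$ only when $(i,j)=(0,p-1)$. In that case it supplies the required entry $y_{0,p-1}\ne0$. This completes the induction.

Finally, scale $y$ so that $y^p=1$, and replace $e_j$ by $y^je_0$.
\end{proof}

\begin{prop}\label{normal}
$y\bar Vy^{-1}=\bar V$.
\end{prop}

\begin{proof}
For $k<p$, the coefficient of $s^b$ in $(x+sy)^k$ is $y^bx^{k-b}$ times a Gaussian binomial coefficient at $\zeta$, which is nonzero. So Lemma~\ref{first} shows, for $u\in\bar V$, that
$$\sum_{j}\zeta^{ja}u_{j,j+b}=\tr(uy^bx^a)=0\qquad(a,b\ge0,\ a+b\le p-2).$$
By Fourier inversion on $\Z/p\Z$, for each $1\le b\le p-1$ the function $j\mapsto u_{j,j+b}$ is $\zeta^j$ times a polynomial of degree at most $b$ in $\zeta^j$.

For $u=w^{(i)}$, this function vanishes at the $b$ points $j=i-1,\dots,i-b$, since those entries lie below the diagonal in the $i$-th order. Therefore there are scalars $\gamma^{(i)}_b$ such that
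\begin{equation}\label{shape}
w^{(i)}_{j,j+b}=\gamma^{(i)}_b\,\zeta^{j-i}\prod_{m=1}^b(1-\zeta^{j-i+m}).
\end{equation}
By Proposition~\ref{triang}, $\gamma^{(i)}_1$ and $\gamma^{(i)}_{p-1}$ are nonzero.

Write $w=w^{(0)}$ and $w'=w^{(1)}$, and put $q=Q(w+w')-Q(w)-Q(w')$. Both matrices are strictly upper triangular on the indices $1,\dots,p-1$, and the $0$-th column of $w$ is zero. So in the polarization of \eqref{quad}, with $k=b\ne0$, only one term survives:
$$\frac{w_{0b}\,w'_{b0}}{\zeta^b-1}=\zeta^bq.$$
On the other hand, \eqref{shape} gives
$$w_{0b}\,w'_{b0}=\gamma^{(0)}_b\prod_{m=1}^b(1-\zeta^m)\cdot\gamma^{(1)}_{p-b}\,\zeta^{b-1}\prod_{m=b}^{p-1}(1-\zeta^m)
=p\,\zeta^{b-1}(1-\zeta^b)\,\gamma^{(0)}_b\gamma^{(1)}_{p-b}.$$
Hence $\gamma^{(0)}_b\gamma^{(1)}_{p-b}$ is independent of $b$. Taking $b=1$ shows that it is nonzero.

In the same way, $\gamma^{(i)}_b\gamma^{(i+1)}_{p-b}$ is a nonzero constant for each $i$. So the vectors $\gamma^{(i)}$ and $\gamma^{(i+2)}$ are proportional. Since $p$ is odd, all the $\gamma^{(i)}$ are proportional. By \eqref{shape}, $yw^{(i)}y^{-1}$ is then a multiple of $w^{(i+1)}$. Also $yxy^{-1}=\zeta^{-1}x$, and $\bar V$ is spanned by $x$ and the $w^{(i)}$.
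\end{proof}

\subsection{The bimodule inside $V$}

\begin{prop}\label{torus}
In a suitable basis of $E$, with matrix units $e_{ij}$, we have
$$\bar V=\bar Fx_0\oplus\bigoplus_{j\in\Z/p\Z}\bar Fe_{j+1,j},$$
where $x_0$ is diagonal with distinct entries.
\end{prop}

\begin{proof}
Let $\Gamma$ be the stabilizer of $\bar V$ in $\PGL(E)$. Since $F$ is perfect, $\Gamma$ is a smooth $F$-subgroup of $\PGL_1(A)$. By Propositions~\ref{shift} and~\ref{normal}, every general $x\in\bar M$ lies in a space $\{z:zy=\zeta yz\}$ of dimension $p$, where the class of $y$ is in $\Gamma$. The general points of $\bar M$ and their scalar multiples are dense in $\bar V$, which has dimension $p+1$. So finitely many such spaces cannot suffice, and $\Gamma$ is infinite.

A connected linear algebraic group over an infinite perfect field has dense rational points, and has a maximal torus defined over that field \cite[18.2 and 18.3]{Bo}. All elements of $A$ are semisimple, because $\mychar F\ne p$. Hence the identity component of $\Gamma$ is not unipotent, and it contains a nontrivial $F$-torus $S$. The preimage of $S$ in $\GL(E)$ spans a commutative subalgebra defined over $F$, which must be $\bar K$ for a maximal subfield $K$ of $A$.

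Choose a basis in which $\bar K$ is diagonal. The Galois group of $F$ permutes the $p$ diagonal positions transitively, so some element acts as a $p$-cycle. The rational character space of the torus $\bar K^\times/\bar F^\times$ is irreducible over $\Q$ under this $p$-cycle. Therefore $S$ is the whole of this torus.

It follows that $\bar V$ is the sum of $\bar V\cap\bar K$ and of some off-diagonal spaces $\bar Fe_{ij}$. The positions $(i,j)$ that occur form a union of orbits of the $p$-cycle, each of size $p$. Since $1\notin V$, we have $\dim(\bar V\cap\bar K)<p$. So exactly one orbit occurs, and $\bar V\cap\bar K$ is a line $\bar Fx_0$. We renumber the basis so that the orbit is $\{(j+1,j)\}$. The nonzero diagonal matrix $x_0$ has characteristic polynomial $t^p-f(x_0)$, so its entries are distinct.
\end{proof}

We now drop the extra assumptions on $F$, and allow $p=2$.

\begin{thm}\label{main}
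Let $A$ be a central division algebra of prime degree $p$ over a field $F$ with $\mychar F\ne p$, and let $V\subseteq A$ be a Kummer space of dimension $p+1$. Then $F$ contains a primitive $p$-th root of unity $\zeta$, and $V=Fx+F[x]y$ for some $x,y\in A^\times$ with $xy=\zeta yx$.
\end{thm}

\begin{proof}
For $p=2$, $V$ is the space of pure quaternions, which is standard. Let $p$ be odd, so that $\bar V$ is as in Proposition~\ref{torus}. Put
$$K=\{k\in A\,:\,[k,V]\subseteq V\}.$$
This definition commutes with extension of scalars. The space $\bar K$ contains the diagonal matrices and is stable under conjugation by the invertible ones. So it is spanned by the diagonal matrices and some matrix units $e_{ab}$ with $a\ne b$. If $e_{ab}\in\bar K$, then $[e_{ab},x_0]$ is a nonzero multiple of $e_{ab}$ lying in $\bar V$, so $a=b+1$. But $[e_{b+1,b},e_{b,b-1}]=e_{b+1,b-1}\notin\bar V$. Hence $\bar K$ is the diagonal algebra, and $K$ is a maximal subfield of $A$.

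Thus $V=(V\cap K)\oplus[K,V]$. Here $V\cap K=Fx$ is a line, and $[K,V]$ is a $K$-$K$-bimodule of dimension $p$ over $F$, as both statements can be checked over $\bar F$. For any nonzero $y\in[K,V]$ we therefore have $[K,V]=Ky=yK$, and $y$ normalizes $K=F[x]$.

The elements $x$ and $y^{-1}xy$ of $K$ have the same $p$-th power, so $y^{-1}xy=\zeta x$ with $\zeta\in K$ and $\zeta^p=1$. We have $\zeta\ne1$, since $y\notin K$. Finally, $[F(\zeta):F]$ divides both $p$ and $p-1$, so $\zeta\in F$.
\end{proof}

\section{The case of $A$ cyclic}

\begin{cor}\label{exact}
Let $A$ be a cyclic division algebra of prime degree $p$ over $F$. The largest dimension of a Kummer subspace of $A$ is $p+1$ if $\mychar F=p$ or $F$ contains a primitive $p$-th root of unity. In all other cases it is $p$.
\end{cor}

\begin{proof}
The upper bounds are Theorems~\ref{bound} and~\ref{main}. Write $A=\bigoplus Ky^i$, where $K/F$ is cyclic and $y$ induces a generator of its Galois group. Then $Ky$ is Kummer of dimension $p$, since $(ky)^p=\operatorname{N}_{K/F}(k)y^p$. In characteristic $p$, the space $F+Ky$ is Kummer as well, because $c+ky$ has characteristic polynomial $(t-c)^p-(ky)^p$. If $F$ contains a primitive $p$-th root of unity, then $K=F[x]$ with $x^p\in F$, and we use \eqref{standard}.
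\end{proof}

\begin{rem}
Every division algebra of degree $2$, $3$ or $5$ is cyclic, the last case being a recent theorem of Belmans and Van den Bergh \cite{BV}. So in these degrees the corollary applies to all division algebras. By Albert's criterion, a noncyclic division algebra of prime degree, if one exists, has no Kummer subspace outside $F$.
\end{rem}

\section{Algebras of arbitrary degree}\label{sec:any}

Theorem~\ref{inverses} fails in composite degree, but the full Kummer condition still gives a linear bound. We combine the argument of Gordan and Noether on vanishing Hessians \cite{GN} with the small rank of the Hessian of the determinant, an idea used by Mignon and Ressayre \cite{MR}.

\begin{thm}\label{any}
In a central division algebra of degree $n$ over a field of characteristic zero, every Kummer space has dimension at most $2n-1$.
\end{thm}

\begin{proof}
Choose coordinates on the Kummer space $V\ne0$, and denote partial derivatives by subscripts. We claim that $\det(f_{ij})$ is not identically zero.

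Otherwise the $f_i$ are algebraically dependent over $F$. Take a nonzero relation $g(f_1,f_2,\dots)=0$ of least degree, and put $\psi_i=g_i(f_1,f_2,\dots)$. By minimality, the vector $\psi=(\psi_i)$ is not zero. Differentiating the relation shows that the derivation $\delta=\sum\psi_i\partial_i$ kills every $f_j$. Hence it kills every $\psi_i$, and by Euler's identity it kills $f$. Therefore $0=\delta^nf=n!\,f(\psi)$. Evaluating at a point of $V$ where $\psi\ne0$, we get a nontrivial zero of $f$ over $F$, which is impossible.

So there is $x\in\bar V$ with $f(x)=1$ at which the Hessian $H$ of $f$ is nondegenerate. By Lemma~\ref{second}, $df_x$ vanishes on $U$, so Euler's identity gives $H(x,U)=0$. Thus $H$ is nondegenerate on $U$, where $H(u,u)=2nQ(u)$. By \eqref{quad} with $k=0$, the value $Q(u)$ depends only on the $2(n-1)$ entries $u_{0l}$ and $u_{l0}$ with $l\neq0$. Hence $\dim U\le2n-2$.
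\end{proof}

\begin{thebibliography}{CGMRV}

\bibitem[Al]{Al} A.~A. Albert, \emph{Structure of Algebras}, Amer. Math. Soc. Colloq. Publ. 24, revised printing, 1961.

\bibitem[BV]{BV} P.~Belmans and M.~Van den Bergh, \emph{Division algebras of degree 5 are cyclic}, arXiv:2612.05994.

\bibitem[Bo]{Bo} A.~Borel, \emph{Linear Algebraic Groups}, 2nd ed., Grad. Texts in Math. 126, Springer, 1991.

\bibitem[Ch]{Ch} A.~Chapman, \emph{Spaces with vanishing characteristic coefficients}, arXiv:2403.13080.

\bibitem[CC]{CC} A.~Chapman and M.~Chapman, \emph{Symbol $p$-algebras of prime degree and their $p$-central subspaces}, Arch. Math. (2017); arXiv:1607.05243.

\bibitem[CGMRV]{CGMRV} A.~Chapman, D.~J. Grynkiewicz, E.~Matzri, L.~H. Rowen and U.~Vishne, \emph{Kummer spaces in symbol algebras of prime degree}, J. Pure Appl. Algebra 220 (2016); arXiv:1410.6136.

\bibitem[GN]{GN} P.~Gordan and M.~Noether, \emph{Ueber die algebraischen Formen, deren Hesse'sche Determinante identisch verschwindet}, Math. Ann. 10 (1876), 547--568.

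\bibitem[Ha]{Ha} D.~Haile, \emph{A useful proposition for division algebras of small degree}, Proc. Amer. Math. Soc. 106 (1989), 317--319.

\bibitem[Ka]{Ka} N.~A. Karpenko, \emph{On anisotropy of orthogonal involutions}, J. Ramanujan Math. Soc. 15 (2000), 1--22.

\bibitem[Kl]{Kl} S.~L. Kleiman, \emph{Toward a numerical theory of ampleness}, Ann. of Math. 84 (1966), 293--344.

\bibitem[Ma1]{Ma} E.~Matzri, \emph{Symbol length in the Brauer group of a field}, Trans. Amer. Math. Soc. 368 (2016); arXiv:1402.0332.

\bibitem[Ma2]{Ma2} E.~Matzri, \emph{A birational interpretation of Severi--Brauer varieties}, Comm. Algebra 48 (2020).

\bibitem[MRSV]{MRSV} E.~Matzri, L.~H. Rowen, D.~J. Saltman and U.~Vishne, \emph{Bimodule structure of central simple algebras}, arXiv:1601.07570.

\bibitem[MV1]{MV1} E.~Matzri and U.~Vishne, \emph{Isotropic subspaces in symmetric composition algebras and Kummer subspaces in central simple algebras of degree 3}, Manuscripta Math. (2012).

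\bibitem[MV2]{MV2} E.~Matzri and U.~Vishne, \emph{Composition algebras and cyclic $p$-algebras in characteristic 3}, Manuscripta Math. (2014).

\bibitem[Me]{Me} A.~Merkurjev, \emph{Steenrod operations and degree formulas}, J. Reine Angew. Math. 565 (2003), 13--26.

\bibitem[MR]{MR} T.~Mignon and N.~Ressayre, \emph{A quadratic bound for the determinant and permanent problem}, Int. Math. Res. Not. (2004), no.~79, 4241--4253.

\bibitem[Ra]{Ra} M.~Raczek, \emph{On ternary cubic forms that determine central simple algebras of degree 3}, J. Algebra 322 (2009).

\end{thebibliography}

\end{document}
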